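\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rc}{\dot{\mathbb R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Sharp convergence of the iterative Wiener--Hopf method]{Sharp convergence conditions for the iterative Wiener--Hopf method with exponential factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kisil's iterative method for triangular Wiener--Hopf equations with factors $e^{\pm i\alpha L}$ is known to converge when $L$ is large. This paper shows that it converges for every $L>0$, at a rate uniform in $L$, if the values of one scalar function lie in a quadrant. The quadrant cannot be replaced by any larger domain, and the worst rate of convergence is found exactly. With no condition on the values, linear combinations of the iterates converge superlinearly whenever the equation is uniquely solvable. Convergence for all $L$ is also proved for kernels with algebraic growth and real branch points, including two kernels from acoustics.
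\end{abstract}

\keywords{Wiener--Hopf equations, iterative methods, Hankel operators, numerical range}
\maketitle

\section{Introduction}

Boundary value problems in which the boundary condition changes at two points lead to matrix Wiener--Hopf equations with exponential factors. Such matrices can rarely be factorised explicitly, and it is natural to treat the two points in turn, solving a scalar equation at each. The aim of this paper is to determine when this process converges.

We consider the equation
\begin{equation}\label{main}
\begin{pmatrix}\Phi_-^{(0)}\\ \Phi_-^{(L)}\end{pmatrix}
=\begin{pmatrix}A& Be^{i\alpha L}\\ Ce^{-i\alpha L}&0\end{pmatrix}
\begin{pmatrix}\Psi_+^{(0)}\\ \Psi_+^{(L)}\end{pmatrix}
+\begin{pmatrix}f_1\\ f_2\end{pmatrix}
\end{equation}
on a strip $a\le\im\alpha\le b$, where $a<0<b$ and $L>0$. The functions $A$, $B$, $C$, $f_1$, $f_2$ of $\alpha$ are given, and the unknowns are analytic in the half-planes indicated by their subscripts. Kisil \cite{K} introduced an iterative method for \eqref{main}. Her theorem (Theorem~4.1 of the arXiv version) gives geometric convergence for sufficiently large $L$, with a ratio of order $e^{-(b-a)L}$.

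The method has since been applied to porous trailing edges \cite{KA} and to cracks \cite{LM}, and extended to $n\times n$ matrices \cite{PKA}; see also the review \cite{Rev}. The computations in \cite{PKA} show that it remains useful at modest wavenumbers. For the particular problem of diffraction by a slit, convergence of the corresponding series goes back to Schwarzschild \cite{Sch}. We know of no convergence theorem for general kernels that does not rely on the coupling between the two points being small.

It turns out that convergence is governed by the scalar function
\begin{equation}\label{M}
M=\frac{B_-C_+}{A},
\end{equation}
where subscripts denote Wiener--Hopf factors. For a set $W\subset\C\setminus\{0\}$ put
\[
q(W)=\sup_{w_1,w_2\in W}\left|\frac{w_1-w_2}{w_1+w_2}\right|^2\in[0,\infty].
\]
Then $q(W)\le1$ if and only if $\re (w_1\bar w_2)\ge0$ for all $w_1,w_2\in W$. This means that $W$ lies in a \emph{quadrant}, that is, a closed sector with vertex $0$ and opening $\pi/2$. The results are as follows.
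\begin{enumerate}
\item If $M(\R)$ lies in a quadrant, the method converges for every $L>0$. For non-constant $M$ the ratio is less than $q(M(\R))$, uniformly in $L$ (Theorem~\ref{conv}).
\item This is optimal for every strip and every $L$. Among all $M$ with values in a domain $W$, the worst ratio is exactly $q(W)$ if $q(W)\le1$. If $q(W)>1$, the method diverges for some uniquely solvable equation (Theorem~\ref{sharp} and Corollary~\ref{exact}).
\item For every uniquely solvable equation, computable combinations of the iterates have error $O\big((c/n)^n\big)$ (Theorem~\ref{extra}).
\item The quadrant condition gives convergence for all $L$ also for a class of unbounded kernels with no strip of analyticity (Theorem~\ref{growth}).
\end{enumerate}

Several ingredients have precedents. For $M>0$ the method is one of alternating orthogonal projections. Its rate is then given by the angle between past and future studied by Helson, Szeg\H{o} and Sarason \cite{HSz,HSa}, and the bound by $q$ is Wielandt's inequality. For block matrices with numerical range in a sector, the eigenvalues analogous to ours were located by Li and Sze \cite{LS}, following Drury \cite{Dr}. Lemma~\ref{encl} is a version of their enclosure for convex sets. Matrix examples do not show that the enclosure is sharp for Wiener--Hopf equations, and the construction that does so is the main technical step here. The third result combines a trace norm estimate with Moret's bound for minimal residual methods \cite{Mo}.

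The paper is arranged as follows. Section~\ref{prelim} fixes the classes of functions and recalls the acoustic problems. Section~\ref{iter} describes the procedure and its iteration operator. The four results are proved in Section~\ref{convsec} and illustrated in Section~\ref{exsec}.

\section{Preliminaries}\label{prelim}

\subsection{Classes of functions}
Let $H^2_+(c)$, $H^2_-(c)$ and $H^2(c,d)$ be the Hardy spaces of the regions $\im\alpha>c$, $\im\alpha<c$ and $c<\im\alpha<d$, and let $H^2_\pm=H^2_\pm(0)$. The $L_2$ norm on the line $\im\alpha=c$ is $\|\cdot\|_2^c$. Unless stated otherwise, $\|\cdot\|$, $\|\cdot\|_\infty$ and integrals refer to the real line. We write $\Rc=\R\cup\{\infty\}$ and $e_L=e^{i\alpha L}$. The spectrum, spectral radius and trace norm of an operator $T$ are $\sigma(T)$, $\rho(T)$ and $\|T\|_1$.

A function $K$ is \emph{admissible} if $K-1\in H^2(a,b)$, and $K$ is H\"older continuous and non-zero on the closed strip (including infinity) and has index zero. Then $K=K_+K_-$, where $K_+^{\pm1}-1\in H^2_+(a)$ and $K_-^{\pm1}-1\in H_-^2(b)$. The factors are continuous in the closed half-planes and tend to $1$ at infinity \cite{GC,Kstrip}.

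As in \cite{K}, the functions $A$, $B$, $C$ are admissible, and hence so is $M$. We take $f_1,f_2\in H^2(a,b)$ and seek the unknowns in $H^2_-(b)$ and $H^2_+(a)$.

\subsection{Properties of the splittings}
The additive splitting $F=F^++F^-$ is given by the orthogonal projections $P^\pm=\frac12(I\pm S)$ onto $H^2_\pm$, where
\[
SF(\alpha)=\frac1{\pi i}\,\mathrm{p.v.}\!\int\frac{F(\beta)}{\beta-\alpha}\,d\beta .
\]
If $F\in H^2(c,d)$ with $c\le0\le d$, then $F^+\in H^2_+(c)$ and $F^-\in H^2_-(d)$. The norm of a plus function decreases as the line moves up, and that of a minus function as it moves down.

We use two standard theorems. By Hartman's theorem \cite{Pe}, $P^+GP^-$ and $P^-GP^+$ are compact if $G$ is continuous on $\Rc$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, if $K(\zeta)$ is an entire family of compact operators, then $I-K(\zeta)$ is either nowhere invertible or invertible outside a discrete set.

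\subsection{Motivation}
Let $\gamma=\sqrt{\alpha^2-k_0^2}$, where $k_0$ is the wavenumber. The matrices
\begin{equation}\label{acoustic}
-\begin{pmatrix}\gamma& e_L\\ -e_L^{-1}&0\end{pmatrix},
\qquad
-\begin{pmatrix}(1-P\gamma)/\gamma& Pe_L\\ e_L^{-1}/\gamma&0\end{pmatrix}
\end{equation}
describe a finite rigid plate and a rigid half-plane with a finite porous extension, $P$ being a constant. They motivated \cite{K} but are not covered by its theorem: the entries do not tend to $1$, and for real $k_0$ there is no strip. We return to them in Section~\ref{exsec}.

\section{The iterative procedure}\label{iter}

Put $\Phi=\Phi_-^{(L)}$, $\Psi=\Psi_+^{(0)}$, $E=\Phi_-^{(0)}/B_-$ and $D=-B_+\Psi_+^{(L)}$. Let
\[
K_1=\frac{1}{MC_-},\qquad K_3=\frac{C_+}{M},\qquad f_4=\frac{f_1}{B_-},\qquad f_3=K_1f_2-e_L^{-1}f_4 .
\]
Then \eqref{main} is equivalent to the pair $K_1\Phi=D+e_L^{-1}E+f_3$, $K_3\Psi=E+e_LD-f_4$. The method of \cite{K} starts from $E_0=0$ and solves in turn the scalar Wiener--Hopf equations
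\begin{equation}\label{steps}
K_1\Phi_n=D_n+e_L^{-1}E_n+f_3,\qquad K_3\Psi_{n+1}=E_{n+1}+e_LD_n-f_4 .
\end{equation}
(Some signs differ from the intermediate formulae printed in \cite{K}. The equations for the differences of iterates, which decide convergence, are the same.) With $F_n=M_+(e_L^{-1}E_n+f_3)$ and $G_n=M_-(e_LD_n-f_4)$ the solutions are
\begin{equation}\label{sol}
D_n=-\frac{F_n^+}{M_+},\quad \Phi_n=M_-C_-F_n^-,\quad
E_{n+1}=-\frac{G_n^-}{M_-},\quad \Psi_{n+1}=\frac{M_+}{C_+}G_n^+ .
\end{equation}
Hence $E_{n+1}=TE_n+g$, where $g$ depends only on the data, $T=VU$ acts on $H^2_-$, and
\[
UE=-M_+^{-1}(e_L^{-1}M_+E)^+,\qquad VD=-M_-^{-1}(e_LM_-D)^- .
\]
Equivalently, $UE\in H^2_+$ and $VD\in H^2_-$ are characterised by
\begin{equation}\label{UV}
M(UE+e_L^{-1}E)\in H^2_-,\qquad M(VD+e_LD)\in H^2_+ .
\end{equation}
Up to similarity, $T$ is a product of Hankel operators of the kind that occurs in the Geronimo--Case--Borodin--Okounkov formula \cite{BO}.

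If $E_n\in H^2_-$, then \eqref{sol} gives $D_n\in H_+^2(a)$ and $E_{n+1}\in H^2_-(b)$. So solutions of \eqref{main} correspond exactly to fixed points of $E\mapsto TE+g$ in $H^2_-$. The differences $\delta\Phi,\delta D,\delta E,\delta\Psi$ between two steps, or between a step and a solution, satisfy \eqref{steps} with zero forcing. As $H^2_+\perp e_L^{-1}H^2_-$, we obtain from \eqref{steps} and \eqref{sol}
\begin{equation}\label{equiv}
\|\delta\Phi\|+\|\delta D\|+\|\delta\Psi\|\le c\|\delta E\|,\qquad \|\delta E\|\le \|K_1\|_\infty\|\delta\Phi\|,
\end{equation}
with $c$ independent of $L$. It is therefore enough to follow $E_n$.

The definition of $T$ makes sense whenever $L\ge0$ and $\log M_\pm$ are analytic in the half-planes $\pm\im\alpha>0$, continuous in their closures and zero at infinity. Part (i) of the next lemma refers to this larger class.

\begin{lem}\label{basic}
\textup{(i)} The operator $T$ is compact. It depends continuously, in norm, on $L\in[0,\infty]$ and on $\log M_\pm$ in the uniform norm, if we set $T=0$ for $L=\infty$.

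\textup{(ii)} For admissible $M$ we have $\|T\|_1\le c_0e^{-(b-a)L}$, where
\[
c_0=\frac{\|M_+^{-1}\|_\infty\|M_-^{-1}\|_\infty\,\|M_+-1\|_2^a\,\|M_--1\|_2^b}{4\pi e\sqrt{|a|b}} .
\]

\textup{(iii)} Equation \eqref{main} is uniquely solvable if and only if $1\notin\sigma(T)$. In that case the iteration converges for all $f_1,f_2$ if and only if $\rho(T)<1$.
\end{lem}

\begin{proof}
(i) We have $U=-M_+^{-1}(P^+e_L^{-1})(P^+M_+P^-)$. The last factor is compact. The middle one is a contraction, is strongly continuous in $L$, and tends strongly to $0$ as $L\to\infty$. The same argument applies to $V$.

(ii) Write $M_+-1=\int_0^\infty m(x)e^{i\alpha x}dx$. The operator $M_+U$ is unitarily equivalent to the integral operator on $L_2(0,\infty)$ with kernel $-m(x+y+L)$. The square of its Hilbert--Schmidt norm is
\[
\int_0^\infty x|m(x+L)|^2dx\le \sup_{x>0}\big(xe^{2a(x+L)}\big)\int_0^\infty e^{-2ax}|m|^2dx
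=\frac{e^{2aL}(\|M_+-1\|_2^a)^2}{4\pi e|a|}.
\]
Multiplying this estimate by its analogue for $M_-V$ gives (ii).

(iii) The first claim is the Fredholm alternative, and $\rho(T)<1$ clearly gives convergence. Suppose that $TE_*=\mu E_*$ with $E_*\ne0$, $|\mu|\ge1$ and $\mu\neq1$. For $f_1=B_-E_*$ and $f_2=0$ the solution is $E=E_*$, $\Phi=\Psi=D=0$. The iterates $E_n=(1-\mu^n)E_*$ do not converge.
\end{proof}

Part (ii) already contains the convergence for large $L$ proved in \cite{K}.

\section{Convergence of the method}\label{convsec}

\subsection{Convergence for all $L$}
The idea is to compare the function $E+e_LD$ with $E-e_LD$, which has the same norm. Let $X=H^2_-\oplus e_LH^2_+$, an orthogonal sum in $L_2(\R)$, and define on $X$
\[
J(E+e_LD)=E-e_LD,\qquad Z(E+e_LD)=VD+e_LUE .
\]
Then $Z^2$ restricted to $H^2_-$ is $T$. Let $\mathcal G$ be the compression to $X$ of multiplication by $M$. Its diagonal and off-diagonal parts are $\mathcal G_0=\frac12(\mathcal G+J\mathcal GJ)$ and $\mathcal G_1=\frac12(\mathcal G-J\mathcal GJ)$. The relations \eqref{UV} say that
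\begin{equation}\label{GZ}
\mathcal G_0Z=-\mathcal G_1 .
\end{equation}
Let $\Gamma$ be the convex hull of $M(\Rc)$. For a unit vector $x\in X$ the averages
\begin{equation}\label{ww}
w_1=\int M|x|^2,\qquad w_2=\int M|Jx|^2
\end{equation}
belong to $\Gamma$, and
\begin{equation}\label{forms}
\langle\mathcal G_0x,x\rangle=\tfrac12(w_1+w_2),\qquad \langle\mathcal G_1x,x\rangle=\tfrac12(w_1-w_2).
\end{equation}
For a set $W$ write
\[
\Omega(W)=\left\{\Big(\frac{w_1-w_2}{w_1+w_2}\Big)^2:\ w_1,w_2\in W,\ w_1+w_2\ne0\right\}.
\]

\begin{lem}\label{encl}
Suppose that $d=\operatorname{dist}(0,\Gamma)>0$. Then for all $L\ge0$ we have $\sigma(T)\subset\Omega(\Gamma)$ and $\|(I-T)^{-1}\|\le\|M\|_\infty/d$.
\end{lem}

\begin{proof}
Clearly $0\in\Omega(\Gamma)$. Let $TE=z^2E$ with $z\ne0$ and $E\neq0$. The vector $x=zE+e_LUE$ satisfies $Zx=zx$. After normalising it, \eqref{GZ} and \eqref{forms} give $z(w_1+w_2)=w_2-w_1$, and $w_1+w_2\in2\Gamma$ is not zero.

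Recall that an operator whose numerical range is at distance $d>0$ from the origin has an inverse of norm at most $1/d$. This applies to $\mathcal G_0$ and to $\mathcal G_0\pm\mathcal G_1=\mathcal G_0(I\mp Z)$. Hence $\|(I\pm Z)^{-1}\|\le\|M\|_\infty/d$, and $(I-Z^2)^{-1}$ is the mean of these two inverses.
\end{proof}

If $M\equiv1$, then $T=0$. The remaining cases of the quadrant condition are covered by the following theorem.

\begin{thm}\label{conv}
Let $M\not\equiv1$ and $q=q(M(\Rc))\le1$. Then \eqref{main} is uniquely solvable for every $L>0$. There are constants $q_1<q$ and $c$, independent of $L$, $n$, $f_1$ and $f_2$, such that $\rho(T)\le q_1$ and
\[
\|\Phi_n-\Phi\|_2^a+\|\Psi_{n+1}-\Psi\|_2^b\le c\,q_1^n\,\|\Phi_1-\Phi_0\| .
\]
Moreover, with $\chi=\|M\|_\infty\|M^{-1}\|_\infty$, there is the explicit bound
\begin{equation}\label{explicit}
\|E_n-E\|\le 4\chi\,(2n+1)\,q^n\,\|E_0-E\| .
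\end{equation}
\end{thm}

\begin{proof}
Put $r=\sqrt q\in(0,1]$. For $w'\ne0$ the set
\[
\Delta(w')=\{w:|w-w'|\le r|w+w'|\}
\]
is a closed disc or half-plane with $w'$ in its interior. Since $M(\Rc)$ lies in a quadrant, $d\ge\min|M|/\sqrt2>0$. Using the convexity of $\Delta$ first in one variable and then in the other, we get
\begin{equation}\label{hull}
|w_1-w_2|\le r|w_1+w_2|\qquad\text{for all }w_1,w_2\in\Gamma .
\end{equation}
Thus $\rho(T)\le q$ by Lemma~\ref{encl}.

Suppose that an eigenvalue has modulus $q$, and take $x,w_1,w_2$ as in the proof of that lemma. Then $w_1$ lies on the boundary of $\Delta(w_2)$, and $\Delta(w_2)\supset M(\Rc)$. Let $\ell$ be the supporting line of $\Delta(w_2)$ at $w_1$. By \eqref{ww}, $M(\alpha)\in\ell$ for almost all $\alpha$ with $x(\alpha)\ne0$. As $M$ is real analytic, $M(\Rc)\subset\ell$. Then $w_2\in\ell$, which is impossible for an interior point. Hence $\rho(T)<q$ for every $L\in[0,\infty]$.

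By Lemma~\ref{basic}(i) these operators form a compact set. The spectral radius is upper semicontinuous, so there is $q_1<q$ with $\rho(T)<q_1$ for all $L$. The resolvents are then uniformly bounded on the circle of radius $q_1$, and Cauchy's formula gives $\|T^n\|\le cq_1^n$. The first estimate follows from $E-E_n=\sum_{j\ge n}T^j(E_1-E_0)$ and \eqref{equiv}.

For $|\zeta|<1/r$ and $\|x\|=1$, \eqref{forms} and \eqref{hull} give $|\langle(\mathcal G_0+\zeta\mathcal G_1)x,x\rangle|\ge d(1-r|\zeta|)$. By \eqref{GZ},
\[
\|(I-\zeta Z)^{-1}\|\le\frac{\sqrt2\,\chi}{1-r|\zeta|}.
\]
Cauchy's estimate on the circle $r|\zeta|=m/(m+1)$ yields $\|Z^m\|\le\sqrt2\,e\,\chi(m+1)r^m$. Taking $m=2n$ proves \eqref{explicit}.
\end{proof}

\subsection{Optimality}
We now prescribe an eigenvalue and construct a kernel that has it. Throughout this subsection $a<0<b$ and $L>0$ are fixed arbitrarily, and $W\subset\C\setminus\{0\}$ is an open connected set containing $1$.

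\begin{thm}\label{sharp}
For every $\mu\in\Omega(W)\setminus\{0\}$ there is an admissible $M$ with $M(\Rc)\subset W$ for which $\mu$ is an eigenvalue of $T$. It arises from \eqref{main} with $A=1/M$ and $B=C=1$.
\end{thm}

\begin{proof}
Write $\mu=z^2$ with $z=(w_1-w_2)/(w_1+w_2)$ and $w_1,w_2\in W$. Then $z\ne0,\pm1$. We first treat $L=0$ with no requirement of analyticity, and then perturb.

\emph{Step 1: kernels with eigenvalue $z^2$.} Let $R$ be a non-zero H\"older function on $\R$, equal to a constant $R_*$ for large $|\alpha|$, of index $\nu\ge1$. Suppose that
\begin{equation}\label{uv}
1+zR=(1+zR_*)e^{u},\qquad 1+z/R=(1+z/R_*)e^{v},
\end{equation}
where $u$ and $v$ are H\"older functions of compact support. Define $\log M_+=-u^+$ and $\log M_-=-v^-$, so that
\begin{equation}\label{logM}
\log M=-\tfrac12(u+v)-\tfrac12S(u-v).
\end{equation}
Factorise $R=R_*\big(\frac{\alpha-i}{\alpha+i}\big)^\nu R_+R_-$ and put
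\[
D=R_*\frac{(\alpha-i)^{\nu-1}}{(\alpha+i)^{\nu}}R_+\in H^2_+,\qquad E=\frac1{(\alpha-i)R_-}\in H^2_- .
\]
Since $D=RE$,
\begin{align*}
M(E+zD)&=(1+zR_*)\,e^{u^--v^-}E\in H^2_-,\\
M(D+zE)&=(1+z/R_*)\,e^{v^+-u^+}D\in H^2_+ .
\end{align*}
By \eqref{UV} with $L=0$ we have $UE=zD$ and $VD=zE$. Hence $TE=z^2E$. It remains to choose $R$ so that $M$ takes values in $W$.

\emph{Step 2: two paths.} Choose smooth even functions $k_1,k_2:\R\to W$ such that
\begin{gather*}
k_j(0)=w_j,\qquad k_j(t)=1\ \text{ for }|t|\ge1,\\
k_1\ne k_2\ \text{ for }|t|<1,\qquad k_1k_2=1\ \text{ for }|t|\ge\tfrac12 .
\end{gather*}
For $t\ge\frac12$ take $k_1=1/k_2$ real and close to $1$. The paths can be completed because $\{(w,w')\in W\times W:w\ne w'\}$ is open and connected. Let $\lambda_j$ be the continuous logarithm of $k_j$ that vanishes for $t\ge1$. It is even, and $\lambda=\lambda_1+\lambda_2$ is supported in $[-\frac12,\frac12]$. Put
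\[
y=\frac{(1-z^2)k_2/k_1-1-z^2}{2z},\qquad R_1=y+\sqrt{y^2-1},\qquad R_2=-\frac{1+zR_1}{z+R_1}.
\]
Since $y(0)=-1$, the square root can be chosen continuous and odd in $t$. Being a continuous square root of a Lipschitz function, it is H\"older with exponent $\frac12$. Direct calculation gives
\begin{gather}
(1+zR_1)(1+z/R_1)=(1-z^2)k_2/k_1,\label{id1}\\
(1+zR_2)(1+z/R_1)=(1+zR_1)(1+z/R_2)=1-z^2.\label{id2}
\end{gather}
In particular $R_j$ and $1+zR_j^{\pm1}$ are finite and non-zero. Further, $R_j(-t)=1/R_j(t)$, $R_1(0)=-1$ and $R_2(0)=1$. Each $R_j$ is constant for $t\ge1$ and for $t\le-1$, and
\begin{equation}\label{coinc}
R_1=R_2\iff R_1^2+2zR_1+1=0\iff k_1=k_2\iff|t|\ge1 .
\end{equation}
So $R_1/R_2$ goes from $-1$ to $1$ as $t$ runs over $[0,1]$. By the symmetry in $t$, its winding number $\nu$ over $[-1,1]$ is odd. Changing the sign of the square root replaces $R_j$ by $1/R_j$, so we may assume that $\nu\ge1$.

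Let $R_*=R_1(1)=R_2(1)$. Define continuous functions $u_j(t),v_j(t)$, vanishing for $t\ge1$, by \eqref{uv} with $R_j$ in place of $R$. By \eqref{id1} and \eqref{id2},
\[
u_2=-v_1,\qquad v_2=-u_1,\qquad u_1+v_1=\lambda_2-\lambda_1 .
\]
Consequently $u_1=u_2$ and $v_1=v_2$ for $|t|\ge1$. Also $u_1-v_1=u_2-v_2$ for all $t$; call this function $\tau$.

\emph{Step 3: the values of $M$.} Consider
\[
F(R)=\frac{d}{dR}\log\frac{1+zR}{1+z/R}=\frac{z(R^2+2zR+1)}{R(R+z)(1+zR)} .
\]
By \eqref{coinc}, $F(R_1)\ne0$ for $|t|<1$. So $\eta=\pi i\lambda'/F(R_1)$ is a $\frac12$-H\"older function supported in $[-\frac12,\frac12]$. For small $\epsilon>0$ put $t=\epsilon\log|\alpha|$ and
\[
R(\alpha)=\begin{cases}R_1(t)+\epsilon\eta(t),&\alpha>0,\\ R_2(t),&\alpha<0.\end{cases}
\]
This function is constant near $0$ and near $\infty$, and has index $\nu$. It satisfies \eqref{uv} with
\[
u+v=(\lambda_2-\lambda_1)(t)\sgn\alpha+O(\epsilon),\qquad
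u-v=\tau(t)+\epsilon\,1_{\alpha>0}\,h_\epsilon(t),
\]
where $h_\epsilon=\eta\int_0^1F(R_1+s\epsilon\eta)\,ds$. The functions $h_\epsilon$ are supported in $[-\frac12,\frac12]$, are bounded in the $\frac12$-H\"older norm, and tend uniformly to $\pi i\lambda'$.

In the integral defining $S$ substitute $\beta=\pm|\alpha|e^s$. The contribution of $\tau$ to $\pi iS(u-v)(\alpha)$ is
\[
\sgn\alpha\int\frac{\tau(t+\epsilon s)-\tau(t)}{\sinh s}\,ds=O(\epsilon^{1/2}).
\]
The contribution of $h_\epsilon$ is
\[
\epsilon\ \mathrm{p.v.}\!\int\frac{e^s}{e^s-\sgn\alpha}\,h_\epsilon(t+\epsilon s)\,ds=\int_t^\infty h_\epsilon(s)\,ds+O(\epsilon^{3/2}),
\]
because $e^s/(e^s\mp1)-1_{s>0}$ is odd in $s$ and has modulus at most $1/(e^{|s|}-1)$. Both estimates are uniform in $\alpha$. Hence $S(u-v)=-\lambda(t)+o(1)$, and \eqref{logM} becomes
\[
\log M(\alpha)=\begin{cases}\lambda_1(t)+o(1),&\alpha>0,\\ \lambda_2(t)+o(1),&\alpha<0,\end{cases}
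\]
uniformly as $\epsilon\to0$. Thus $M(\Rc)\subset W$ for small $\epsilon$. Fix such an $\epsilon$ and write $l^\pm=\log M_\pm$.

\emph{Step 4: the given strip and length.} For $\zeta\in\C$ let $T(\zeta)$ be the operator with factors $\exp(\zeta l^\pm)$ and length $0$. This is an entire family of compact operators with $T(0)=0$ and $\mu\in\sigma(T(1))$. By the analytic Fredholm theorem there is a small closed disc $\mathbb B$ centred at $1$ such that $\mu-T(\zeta)$ is invertible on $\partial\mathbb B$. We take it so small that the values of $\exp\zeta(l^++l^-)$, $\zeta\in\mathbb B$, stay in a compact subset of $W$.

Fix $c>\max(|a|,b)$. Polynomials are dense in the disc algebra. Hence there are rational functions $r_n^\pm$, vanishing at infinity and with no pole other than $\mp ic$, such that $|r_n^\pm(\alpha)-l^\pm(n\alpha)|\le1/n$ on $\R$. The function $M_{n,\zeta}=\exp\zeta(r_n^++r_n^-)$ is admissible. For large $n$ and $\zeta\in\mathbb B$ it maps $\Rc$ into $W$.

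By a dilation, the operator for $M_{n,\zeta}$ and length $L$ is unitarily equivalent to the operator $T_n(\zeta)$ with factors $\exp(\zeta r_n^\pm(\alpha/n))$ and length $L/n$. By Lemma~\ref{basic}(i), $T_n(\zeta)\to T(\zeta)$ uniformly on $\mathbb B$. Suppose that $\mu-T_n(\zeta)$ were invertible throughout $\mathbb B$ for infinitely many $n$. By the maximum principle the inverses at $\zeta=1$ would be bounded in $n$, and $\mu-T(1)$ would be invertible, which is false. So for large $n$ some $M_{n,\zeta}$ with $\zeta\in\mathbb B$ has the eigenvalue $\mu$.
\end{proof}

\begin{cor}\label{exact}
Consider all equations \eqref{main} with the given $a,b,L$ and with $M(\Rc)\subset W$.
\begin{enumerate}
\item If $W$ is convex, the union of the spectra $\sigma(T)$ is exactly $\Omega(W)$.
\item If $q(W)\le1$, the iteration always converges, and $\sup\rho(T)=q(W)$.
\item If $q(W)>1$, the iteration diverges for some uniquely solvable equation.
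\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from Lemma~\ref{encl} and Theorems~\ref{conv} and~\ref{sharp}. For (3), take $w_1,w_2\in W$ with $\re(w_1\bar w_2)<0$ and join $1$ to each of them by a path in $W$. The continuous argument has oscillation greater than $\pi/2$ on the union of the paths. Shorten them until the oscillation lies strictly between $\pi/2$ and $\pi$. A thin connected neighbourhood $W'\subset W$ of the shortened paths has $q(W')>1$ and lies in an open half-plane whose boundary contains $0$. Theorem~\ref{sharp} applied to $W'$ gives $\rho(T)>1$, while $1\notin\sigma(T)$ by Lemma~\ref{encl}. Now use Lemma~\ref{basic}(iii).
\end{proof}

\subsection{Arbitrary admissible kernels}
Even divergent iterates determine the solution. Choose $\theta_0,\dots,\theta_n\in\C$ with sum $1$ so as to minimise $\|\sum_j\theta_j(E_{j+1}-E_j)\|$, and put $\hat E_n=\sum_j\theta_jE_j$. This is reduced rank extrapolation, which is equivalent to GMRES. Beyond the steps \eqref{steps}, it needs only a least squares problem in $n$ unknowns.

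\begin{thm}\label{extra}
Let $A,B,C$ be admissible and let $L>0$ be such that \eqref{main} is uniquely solvable. Put $\kappa=\|(I-T)^{-1}\|$. Then for $n\ge1$
\[
\|\hat E_n-E\|\le\kappa\left(\frac{c_0\,\kappa\,e^{-(b-a)L}}{n}\right)^{n}\|E_1-E_0\| .
\]
Up to a constant factor, the same bound holds for the errors of $\sum\theta_j\Phi_j$, $\sum\theta_jD_j$ and $\sum\theta_j\Psi_{j+1}$. If $0\notin\Gamma$, the hypothesis holds for all $L$, and $\kappa\le\|M\|_\infty/d$.
\end{thm}

\begin{proof}
We include a short proof of the estimate of Moret's type \cite{Mo} that is needed. Let $x=E_1-E_0$, so that $E_{j+1}-E_j=T^jx$. The minimised vector is
\[
\sum\theta_jT^jx=(I-T)(E-\hat E_n).
\]
Its norm is the distance $\delta_n$ from $x$ to $(I-T)Y$, where $Y=\operatorname{span}(x,\dots,T^{n-1}x)$. If $\dim Y<n$, then $Y$ is invariant under $T$, so $(I-T)Y=Y$ and $\delta_n=0$. Otherwise consider the exterior products
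\[
\xi=(x-Tx)\wedge\dots\wedge(T^{n-1}x-T^nx),\qquad \xi'=Tx\wedge\dots\wedge T^nx .
\]
We have $x\wedge\xi=\pm x\wedge\xi'$, and $\xi'=(\wedge^nQ)\xi$ with $Q=T(I-T)^{-1}$. If $s_j(Q)$ are the singular values of $Q$, then
\[
\delta_n=\frac{\|x\wedge\xi\|}{\|\xi\|}\le\|x\|\prod_{j=1}^ns_j(Q)\le\|x\|\left(\frac{\kappa\|T\|_1}{n}\right)^n .
\]
Lemma~\ref{basic}(ii) gives the stated bound. The other unknowns depend affinely on $E_j$, so \eqref{equiv} applies to them. The last claim is Lemma~\ref{encl}.
\end{proof}

\subsection{Algebraic growth and real branch points}
We now drop admissibility. Let $k>0$ and $p_0,p_1,p_2\in\R$, and suppose that on the real line
\begin{equation}\label{class}
M=M_0\,(1+\alpha^2)^{p_0}(\alpha+k+i0)^{p_1}(\alpha-k-i0)^{p_2}.
\end{equation}
Here $M_0$ is continuous and non-zero on $[-\infty,\infty]$; its limits at $\pm\infty$ may differ. Put
\[
O_+=(\alpha+i)^{p_0}(\alpha+k)^{p_1/2}(\alpha-k)^{p_2/2}\quad(\im\alpha>0),\qquad O_-(\alpha)=\overline{O_+(\bar\alpha)} .
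\]
Then $|O_\pm|^2$ is comparable to $|M|$. So the spaces $\mathcal H_\pm=O_\pm^{-1}H^2_\pm$ are closed in $L_2(|M|\,d\alpha)$. Membership of these spaces takes the place of edge conditions.

For $f_3,f_4\in L_2(|M|\,d\alpha)$, the steps \eqref{steps} are understood as the scalar problems of finding $D_n\in\mathcal H_+$ and $E_{n+1}\in\mathcal H_-$ with
\begin{equation}\label{weak}
\begin{split}
\int M(D_n+e_L^{-1}E_n+f_3)\,\bar\varphi&=0\quad\text{for all }\varphi\in\mathcal H_+,\\
\int M(E_{n+1}+e_LD_n-f_4)\,\bar\psi&=0\quad\text{for all }\psi\in\mathcal H_- .
\end{split}
\end{equation}
These say that $C_-^{-1}\Phi_n\in O_-H^2_-$ and $C_+\Psi_{n+1}\in O_+H^2_+$. If $M$ takes values in a quadrant, both problems are uniquely solvable by the Lax--Milgram lemma. With zero forcing they define bounded operators $U$, $V$ and $T=VU$ as before.

\begin{thm}\label{growth}
Let $M$ have the form \eqref{class} and take values in a quadrant. Then for every $L>0$ the operator $T$ is compact on $\mathcal H_-$ and $\rho(T)<1$. Hence $(D_n,E_n)$ converges geometrically in $L_2(|M|\,d\alpha)$ to the unique solution in $\mathcal H_+\times\mathcal H_-$ of the coupled equations.
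\end{thm}

\begin{proof}
First, $P^+Ge_L^{-1}P^-$ and $P^-Ge_LP^+$ are compact for every $G$ continuous on $[-\infty,\infty]$. Indeed, $G$ is the sum of a function continuous on $\Rc$ and a multiple of the sine integral $\operatorname{Si}(L\alpha)$. Hartman's theorem applies to the first term. The second contributes nothing, because $e_L^{\pm1}\operatorname{Si}(L\alpha)$ is bounded and analytic for $\pm\im\alpha>0$.

Let $E_j\to0$ weakly in $\mathcal H_-$, and put $D_j=UE_j$ and $E_j'=VD_j$. The functions
\[
h_+=\Big(\frac{\alpha+k}{\alpha+k+i}\Big)^{1/4},\qquad h_-=\Big(\frac{\alpha-k}{\alpha-k-i}\Big)^{1/4}
\]
are bounded and analytic in the upper and lower half-plane respectively, and $|\arg h_\pm|\le\pi/8$. Taking $\varphi=h_+D_j$ in \eqref{weak} gives
\[
\int M\bar h_+|D_j|^2=-\int G\,e_L^{-1}(O_-E_j)\,\overline{O_+D_j},\qquad G=\frac{M\bar h_+}{O_-^2}.
\]
The function $M/O_-^2$ is bounded, has limits at $\pm\infty$, and is continuous except at $-k$, where $h_+$ vanishes. So $G$ is continuous on $[-\infty,\infty]$, and the right-hand side tends to $0$. Since $M\bar h_+$ lies in a sector of opening $3\pi/4$, we get $\int|Mh_+||D_j|^2\to0$. In the same way $\int|Mh_-||E_j'|^2\to0$.

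Now $|h_+|^{1/2}+|h_-|^{1/2}$ is bounded below on $\R$. The Cauchy--Schwarz inequality therefore gives $\int|MD_jE_j'|\to0$. Taking $\psi=E_j'$ in \eqref{weak} shows that $\int M|E_j'|^2\to0$. Thus $TE_j\to0$ in norm, and $T$ is compact.

Suppose that $TE=z^2E$ with $|z|\ge1$, and put $D=UE/z$, so that $VD=zE$. Let $x_\pm=E\pm e_LD$ and $w_\pm=\int M|x_\pm|^2$. Adding the two equations \eqref{weak} with $\varphi=D$ and $\psi=E$ gives $z(w_++w_-)=w_--w_+$. Hence
\[
0\ge\re(w_+\bar w_-)=\iint\re\big(M(\alpha)\overline{M(\beta)}\big)\,|x_+(\alpha)|^2|x_-(\beta)|^2\,d\alpha\,d\beta .
\]
The integrand is non-negative, so it vanishes almost everywhere. If $x_+x_-\ne0$ on a set of positive measure, then on some subset of positive measure $\arg M$ varies by less than $\pi/4$, and the integral is positive. Therefore $x_+x_-=0$, that is, $E^2=e_L^2D^2$.

For large integers $N$ and $N'$ we have
\[
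(\alpha^2-k^2)^NE^2\in(\alpha-i)^{N'}H^1_-,\qquad(\alpha^2-k^2)^ND^2\in(\alpha+i)^{N'}H^1_+ .
\]
So $(\alpha^2-k^2)^NE^2$ is the Fourier transform of a tempered distribution supported both in $(-\infty,0]$ and in $[2L,\infty)$. Hence $E=0$, and $\rho(T)<1$.
\end{proof}

\section{Examples}\label{exsec}

The first example shows divergence in the simplest setting. The second applies Theorem~\ref{growth} to the matrices \eqref{acoustic}.

\begin{ex}
Let $B=C=1$ and $A=(\alpha^2+\nu^2)/(\alpha^2+\lambda^2)$, where $\re\lambda$ and $\re\nu$ exceed $\max(|a|,b)$. Then $M_\pm=(\alpha\pm i\lambda)/(\alpha\pm i\nu)$. Each additive splitting removes a single pole, so $U$ and $V$ have rank at most one, and
\[
U\frac1{\alpha-i\lambda}=\frac{-z}{\alpha+i\lambda},\qquad V\frac1{\alpha+i\lambda}=\frac{-z}{\alpha-i\lambda},\qquad z=\frac{\nu-\lambda}{\nu+\lambda}\,e^{-\nu L}.
\]
Thus $\sigma(T)=\{0,z^2\}$. For $\nu=1+2i$ and $\lambda=1-2i$ we get $z^2=-4e^{-2L}e^{-4iL}$. This never equals $1$, since $4\log2$ is not an odd multiple of $\pi$. So the equation is uniquely solvable for every $L$, yet for suitable forcing the iteration diverges whenever $L\le\log2$. The combination $\hat E_2$ is the exact solution for every $L$, because $T(T-z^2)=0$.
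\end{ex}

\begin{ex}
Let $k_0\ne0$ with $0\le\arg k_0\le\pi/2$, and write $\gamma=\gamma_+\gamma_-$ with $\gamma_\pm=(\alpha\pm k_0)^{1/2}$. On the real line $\gamma_+$ and $1/\gamma_-$ lie in the closed first quadrant, and $\gamma$ lies in the closed fourth quadrant.

For the rigid plate, $M$ is a constant multiple of $1/\gamma$, so its values lie in a quadrant. It has the form \eqref{class}, with $(p_0,p_1,p_2)=(0,-\frac12,-\frac12)$ for real $k_0=k$ and $(-\frac12,0,0)$ otherwise. For real $k_0$ both boundary rays of the quadrant are attained. The classical problem of Schwarzschild is thus exactly on the borderline.

For the porous extension take $P<0$, which corresponds to the condition $\partial_y\phi=|P|^{-1}\phi$ on the extension. Up to a constant factor,
\[
\frac1M=\frac1{\gamma_-}+|P|\gamma_+ .
\]
Both terms lie in the first quadrant, so their sum does too. Since $\re(1+|P|\gamma)\ge1$, the function $M=\gamma_-/(1+|P|\gamma)$ has the form \eqref{class}. The exponents are $(-\frac12,0,\frac12)$ for real $k_0=k$ and $(-\frac14,0,0)$ otherwise.

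In both problems, therefore, the iteration converges geometrically for all $L>0$ and all such $k_0$, for any forcing in $L_2(|M|\,d\alpha)$. In the second problem this holds for every $P<0$.
\end{ex}

\section{Conclusion}

The iterative Wiener--Hopf method does not converge for every solvable equation \eqref{main}. It does converge for all $L$ when $B_-C_+/A$ takes values in a quadrant. This is the weakest possible condition on a domain containing those values, and $q$ is the best possible bound for the ratio. An individual kernel may of course converge without it, as all admissible kernels do for large $L$. After extrapolation, unique solvability is the only condition needed.

The proofs use the presence of exactly two junction points, through the involution $J$. Whether a similar condition governs the $n\times n$ procedure of \cite{PKA} remains open.

\end{document}
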